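\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\del}{\partial}
\newcommand{\bL}{\bar L}
\newcommand{\bN}{\bar N}
\newcommand{\bD}{\bar D}
\newcommand{\tD}{\tilde D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rc}{\overline{\operatorname{Rc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\graph}{graph}

\title[STCMC foliations of null cones without flows]{STCMC foliations of null cones near a stable MOTS without curvature flows}
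\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Null cone; Spacetime mean curvature; Foliation; Inverse function theorem.}

\begin{document}

\begin{abstract}
Lambert and Scheuer used a curvature flow to show that a null cone on a stable marginally outer trapped surface is foliated, near that surface, by hypersurfaces of constant spacetime mean curvature. We give a short elliptic proof of their theorem, including its continuation and uniqueness statements. We also show that the curvature of the leaves cannot blow up inside a compact part of the cone, which removes one of the three alternatives in the theorem.
\end{abstract}

\maketitle

\section{Introduction}

A spacelike $n$-surface in a spacetime $(\bar M^{n+2},\bar g)$ has \emph{constant spacetime mean curvature} $\la$, or is \emph{$\la$-STCMC}, if its mean curvature vector satisfies
\[
|\vec H|^2=\bar g(\vec H,\vec H)=\la .
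\]
Marginally outer trapped surfaces (MOTS), which serve as quasi-local models of black hole boundaries, are examples with $\la=0$. Cederbaum--Sakovich \cite{CS} foliated the ends of asymptotically flat initial data sets by STCMC surfaces and obtained a centre of mass in the spirit of Huisken--Yau \cite{HY}. Kr\"oncke--Wolff \cite{KW1,KW2} established existence and uniqueness of such foliations far out in asymptotically Schwarzschildean light cones.

At the other end of a null cone one may find a MOTS, and Roesch--Scheuer \cite{RS} showed how to locate it by a mean curvature flow within the cone. By adding a forcing term to this flow, Lambert--Scheuer \cite{LS} proved that an STCMC foliation emanates from every stable MOTS, and they described how it can end. Theirs is the only proof we know of. The purpose of this note is to show that the flow, and the estimates needed to control it, can be left out.

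\subsection*{Main results}

Let $\bN=[0,\Lambda)\times\Si_0$ be a null cone on a closed MOTS $\Si_0$. Surfaces in $\bN$ are smooth graphs over $\Si_0$, and $h$ denotes their second fundamental form in $\bN$. These notions are recalled in Section~\ref{sec:geometry}, and stability in Definition~\ref{def:stable}. By a \emph{stable STCMC foliation} over $J=[0,\kappa]$ or $J=[0,\kappa)$ we mean a family of stable $\la$-STCMC surfaces $\Si_\la=\graph\om_\la\subset\bN$, $\la\in J$, such that $\om_\la(z)$ is smooth in $(\la,z)$ and
\[
\om_0=0,\qquad \del_\la\om_\la>0 .
\]
The following is the main theorem of \cite{LS}.

\begin{thm}[{\cite[Thm.~1.1]{LS}}]\label{thm:main}
Suppose $\bN$ is a null cone on a stable MOTS $\Si_0$ of dimension $n\geq2$. Let $\sigma$ be the supremum of all $\kappa\geq0$ for which there is a stable STCMC foliation over $[0,\kappa]$.
\begin{enumerate}[(i)]
\item We have $\sigma>0$, and these foliations fit together to a single one over $[0,\sigma)$.
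\item At least one of the following occurs: no compact subset of $\bN$ contains all the leaves; or $\limsup_{\la\to\sigma}\max_{\Si_\la}|h|=\infty$; or $\sigma<\infty$ and the leaves converge smoothly to a $\sigma$-STCMC surface $\Si_\sigma$ that is not stable.
\item For $0\leq\la<\sigma$, the only $\la$-STCMC surface contained in $\bigcup_{0\leq\kappa<\sigma}\Si_\kappa$ is $\Si_\la$.
\end{enumerate}
\end{thm}

In \cite{LS} each leaf is the limit of a flow. This requires barriers, an evolution equation for the gradient with an adapted test function, long time existence and convergence, and an argument that the limits leave no gaps. The implicit function theorem, together with the principal eigenvalue theory in \cite{AMS}, is then applied to show that the leaves depend smoothly on $\la$.

Our strategy is to let this last step construct the leaves. The linearisation of $|\vec H|^2$ is a positive multiple of the stability operator $\cL$. On a stable surface the second derivative test shows that $\cL$ is invertible and that $\cL^{-1}$ preserves positivity. The first property produces the leaves and the second orders them. Part (ii) needs a gradient bound, but only for surfaces with bounded $h$, and there the first derivative test suffices. The only analytic tools we quote for Theorem~\ref{thm:main} are the inverse function theorem and linear Schauder theory, both of which the original proof needs as well. No result of \cite{LS} is assumed.

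The elliptic point of view also improves the theorem. Curvature blow up is excluded in \cite[Sec.~5]{LS} under conditions on the shear of $\bN$, the Ricci curvature and the height of the leaves. Inside compact sets no such condition is needed.

\begin{thm}\label{thm:compact}
Let $K$ be a compact subset of a null cone $\bN$ and let $k\geq0$. There is a constant $C=C(\bN,K,k)$ such that every $\la$-STCMC surface $\graph\om\subset K$, stable or not, satisfies
\[
|\la|+\|\om\|_{C^k}\leq C .
\]
Consequently, in Theorem~\ref{thm:main}(ii) the first or the third alternative always holds.
\end{thm}

The reason is that the equation, multiplied by the square root of the area density, takes a divergence form without quadratic gradient terms. The linear estimate of De Giorgi and Nash therefore applies to it. This is not used in the proof of Theorem~\ref{thm:main}.

\begin{remark}
The second fundamental form in (ii) is denoted by $A^{\Si_\la}$ in \cite{LS}. By Theorem~\ref{thm:compact}, statement (ii) holds equally if $h$ is replaced by the vector valued second fundamental form or by the scalar one of \cite{KW1}.
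\end{remark}

Most of our ingredients have a history. Deforming a nondegenerate surface by the implicit function theorem is classical; see Gerhardt \cite{Ge} for CMC foliations of spacetimes. Near stable MOTS, the method was used by Andersson--Mars--Simon \cite{AMS} to construct marginally outer trapped tubes, and by Galloway \cite{Ga2} to construct foliations of constant null expansion in a spacelike slice. Lemma~\ref{lem:positive} is a form of the generalised maximum principle \cite[Ch.~2]{PW}. The formulae in Lemmas~\ref{lem:h} and~\ref{lem:linear} are known, see \cite{KLR,LS,MS} and \cite{AMS,LS} respectively, and we derive them for completeness. The comparison with extremal leaves in (iii) is taken from \cite{LS}, though we do not need the strong maximum principle for it. As for Theorem~\ref{thm:compact}, An--Han \cite{AH} applied Moser iteration and Schauder estimates to the MOTS equation in null cones arising in gravitational collapse. General equations with quadratic gradient growth are treated by Ladyzhenskaya--Ural'tseva \cite{LU}; the cancellation above lets us do without that theory.

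\section{Geometry of graphs in a null cone}\label{sec:geometry}

\subsection*{Null cones}

We follow the conventions of \cite{LS}. Write $\ip{\cdot}{\cdot}=\bar g$, let $\bD$ be the Levi-Civita connection of $\bar g$, and put
\[
\bar R(X,Y)Z=\bD_Y\bD_XZ-\bD_X\bD_YZ+\bD_{[X,Y]}Z,\qquad \Rc(X,Y)=\tr\big(Z\mapsto\bar R(X,Z)Y\big).
\]
A \emph{null cone} on a closed spacelike $n$-surface $\Si_0$ is a null hypersurface $\bN=[0,\Lambda)\times\Si_0$, with points $(s,z)$, which has the following properties. The field $\bL=\del_s$ is future directed, orthogonal to $T\bN$ and satisfies $\bD_{\bL}\bL=0$. The slices $\{s\}\times\Si_0$ are spacelike, and if in local coordinates on $\Si_0$ we set
\[
g_{ij}=\ip{\del_i}{\del_j},\qquad \bar\chi_{ij}=\ip{\bD_{\del_i}\bL}{\del_j}=\tfrac12\del_sg_{ij},\qquad \bar\theta=g^{ij}\bar\chi_{ij},
\]
then $\bar\theta>0$. With $\mathring{\bar\chi}$ the trace free part of $\bar\chi$, the classical Raychaudhuri equation (see e.g.\ \cite{Ga1}) reads
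\begin{equation}\label{eq:Ray}
\del_s\bar\theta=-|\mathring{\bar\chi}|^2-\tfrac1n\bar\theta^2-\Rc(\bL,\bL).
\end{equation}
Let $L$ be the null normal of the slices with $\ip{L}{\bL}=1$, and put
\[
\chi_{ij}=\ip{\bD_{\del_i}L}{\del_j},\qquad\theta=g^{ij}\chi_{ij},\qquad\zeta_i=\ip{\bD_{\del_i}\bL}{L}.
\]
As $\Si_0$ is compact, we can continue the generators to $s\in(-\varepsilon,\Lambda)$ and keep all these properties. This allows us to vary $\Si_0$ in both directions.

\subsection*{The equation for a graph}

Parametrise $\Si=\graph\om$ by $x(z)=(\om(z),z)$. Latin indices on functions denote partial derivatives, so the tangent vectors are $x_i=\del_i+\om_i\bL$. Since $\bL$ is geodesic and orthogonal to $T\bN$,
\[
\ip{x_i}{x_j}=g_{ij}\circ x,\qquad\ip{\bD_{x_i}\bL}{x_j}=\bar\chi_{ij}\circ x .
\]
In particular, neither involves derivatives of $\om$. We usually omit the composition with $x$, and we write $D$, $\nabla$ and $\Delta$ for the connection, gradient and Laplacian of the induced metric. Let $\nu$ be the null normal of $\Si$ with $\ip{\nu}{\bL}=1$, and define
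\[
h_{ij}=\ip{\bD_{x_i}\nu}{x_j},\qquad H=g^{ij}h_{ij},\qquad\tau_i=\ip{\bD_{x_i}\bL}{\nu}.
\]
The surface is a \emph{MOTS} if $H=0$. Its mean curvature vector is $\vec H=-H\bL-\bar\theta\nu$, so it is $\la$-STCMC precisely when
\[
F(\om):=2\bar\theta H=\la .
\]
Let $\tD$ be the Levi-Civita connection of the fixed surface $\Si_0$. All function spaces refer to $\Si_0$.

\begin{lemma}\label{lem:h}
The second fundamental form of $\graph\om$ is
\begin{equation}\label{eq:h}
h_{ij}=-D_{ij}\om+\tfrac12|\nabla\om|^2\bar\chi_{ij}-\zeta_i\om_j-\zeta_j\om_i+\chi_{ij}.
\end{equation}
Hence there is a tensor $Q=Q(\om,z,d\om)$, polynomial of degree at most two in $d\om$ with coefficients smooth in $(\om,z)$, such that
\begin{equation}\label{eq:F}
h_{ij}=-\tD_{ij}\om+Q_{ij},\qquad F(\om)=2\bar\theta g^{ij}(-\tD_{ij}\om+Q_{ij}).
\end{equation}
\end{lemma}

\begin{proof}
As $\ip{L}{x_i}=\om_i$, the vector $L+\frac12|\nabla\om|^2\bL-\nabla\om$ is normal to $\Si$, is null, and has product $1$ with $\bL$. So it equals $\nu$, and
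\[
h_{ij}=\ip{\bD_{x_i}L}{x_j}+\tfrac12|\nabla\om|^2\bar\chi_{ij}-D_{ij}\om .
\]
Expanding the first term with $\ip{\bD_{\del_i}L}{\bL}=\ip{\bD_{\bL}L}{\del_i}=-\zeta_i$ and $\ip{\bD_{\bL}L}{\bL}=0$ gives \eqref{eq:h}. The Christoffel symbols of $g_{ij}(\om(z),z)$ are affine in $d\om$, which gives \eqref{eq:F}.
\end{proof}

Applying the second derivative test to $\tilde\om-\om$, we read off from \eqref{eq:F} that
\begin{equation}\label{eq:touch}
\om\leq\tilde\om\ \text{ and }\ \om(z)=\tilde\om(z)\quad\Longrightarrow\quad F(\om)(z)\geq F(\tilde\om)(z).
\end{equation}

\subsection*{Regularity}

We use Schauder theory on the closed manifold $\Si_0$ in the following standard form, cf.\ \cite[Ch.~6]{GT}. Let $k\geq0$, $0<\alpha<1$, and let $P$ be a scalar linear elliptic operator of second order with $C^{k,\alpha}$ coefficients.
\begin{enumerate}
\item[(S1)] If $v\in C^2$ and $Pv\in C^{k,\alpha}$, then $v\in C^{k+2,\alpha}$ and $\|v\|_{C^{k+2,\alpha}}\leq C(\|Pv\|_{C^{k,\alpha}}+\|v\|_{C^0})$. The constant depends on $P$ only through its ellipticity constant and the $C^{k,\alpha}$ norms of its coefficients.
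\item[(S2)] If $P\colon C^{k+2,\alpha}\to C^{k,\alpha}$ is injective, then it is an isomorphism.
\end{enumerate}

\begin{lemma}\label{lem:boot}
Every $C^2$ solution of $F(\om)=\la$ is smooth. If its graph lies in a compact set $K$ and $|\la|+\|\om\|_{C^{1,\alpha}}\leq C_0$, then $\|\om\|_{C^k}\leq C(\bN,K,C_0,\alpha,k)$ for all $k$.
\end{lemma}

\begin{proof}
The equation reads $g^{ij}\tD_{ij}\om=g^{ij}Q_{ij}-\la/(2\bar\theta)$. A $C^{k+1,\alpha}$ bound for $\om$ bounds the coefficients and the right hand side in $C^{k,\alpha}$, and then (S1) bounds $\om$ in $C^{k+2,\alpha}$. Now use induction on $k\geq0$.
\end{proof}

\section{The linearised equation}

We recall the notion of stability from \cite{LS}.

\begin{defn}\label{def:stable}
The \emph{stability operator} of a $\la$-STCMC surface $\Si$ is
\[
\cL_\Si f=-\Delta f-2\tau(\nabla f)+Bf,
\]
where
\begin{align*}
B={}&-\mathring{\bar\chi}^{ij}h_{ij}-\tfrac\la2\big(\tfrac2n+\bar\theta^{-2}|\mathring{\bar\chi}|^2+\bar\theta^{-2}\Rc(\bL,\bL)\big)\\
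&-D^i\tau_i-|\tau|^2-\Rc(\bL,\nu)-\ip{\bar R(\nu,\bL)\nu}{\bL}.
\end{align*}
The surface is \emph{stable} if $\cL_\Si f>0$ for some smooth $f>0$.
\end{defn}

The explicit form of $B$ plays no role beyond the next lemma.

\begin{lemma}\label{lem:linear}
If $\Si=\graph\om$ is $\la$-STCMC, then the linearisation of $F$ at $\om$ is $F'(\om)=2\bar\theta\cL_\Si$.
\end{lemma}

\begin{proof}
The graphs of $\om+tf$ move with velocity $\dot x=f\bL$, so $\dot g_{ij}=2f\bar\chi_{ij}$. Taking products with $x_k$, $\bL$ and $\nu$ shows
\begin{gather*}
\bD_tx_i=\bD_{x_i}(f\bL)=f\bar\chi_i^kx_k+(f_i+f\tau_i)\bL,\\
\bD_{x_i}\nu=h_i^kx_k-\tau_i\nu,\qquad\bD_t\nu=-\nabla f-f\tau^kx_k .
\end{gather*}
The definition of $\Rc$ gives $g^{ij}\ip{\bar R(x_i,\bL)\nu}{x_j}=-\Rc(\bL,\nu)-\ip{\bar R(\nu,\bL)\nu}{\bL}$. Differentiating $H=g^{ij}\ip{\bD_{x_i}\nu}{x_j}$, we therefore get
\begin{align*}
\dot H&=-2f\bar\chi^{ij}h_{ij}+g^{ij}\ip{\bD_{x_i}\bD_t\nu+f\bar R(x_i,\bL)\nu}{x_j}+g^{ij}\ip{\bD_{x_i}\nu}{\bD_tx_j}\\
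&=-\Delta f-2\tau(\nabla f)-f\big(\bar\chi^{ij}h_{ij}+D^i\tau_i+|\tau|^2+\Rc(\bL,\nu)+\ip{\bar R(\nu,\bL)\nu}{\bL}\big).
\end{align*}
At $t=0$ we have $2\bar\theta H=\la$, hence
\[
\bar\chi^{ij}h_{ij}=\mathring{\bar\chi}^{ij}h_{ij}+\tfrac{\la}{2n},\qquad F'(\om)f=2\bar\theta\big(\dot H+\tfrac\la2\bar\theta^{-2}f\,\del_s\bar\theta\big).
\]
Inserting \eqref{eq:Ray} proves the claim.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $\Si$ be stable. Then $\cL_\Si\colon C^{k+2,\alpha}\to C^{k,\alpha}$ is an isomorphism for every $k\geq0$, and any $v\in C^2$ with $\cL_\Si v>0$ is positive.
\end{lemma}

\begin{proof}
Choose $f>0$ with $\cL_\Si f>0$. Given $v\in C^2$, let $m=\min(v/f)$ be attained at $z$. The function $v-mf$ is nonnegative and vanishes at $z$, so $\cL_\Si(v-mf)=-\Delta(v-mf)\leq0$ at $z$. That is,
\[
\cL_\Si v(z)\leq m\,\cL_\Si f(z).
\]
If $\cL_\Si v>0$, this forces $m>0$. If $\cL_\Si v=0$, it forces $v\geq0$, and likewise $-v\geq0$. So $\cL_\Si$ is injective and (S2) applies.
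\end{proof}

\section{Construction of the foliation and proof of Theorem~\ref{thm:main}}

Fix $\alpha\in(0,1)$. We first show that every stable surface is a leaf of a local foliation.

\begin{prop}\label{prop:local}
Let $\graph\hat\om$ be a stable $\kappa$-STCMC surface. There are an open interval $I\ni\kappa$ and an open neighbourhood $U\subset C^{2,\alpha}$ of $\hat\om$ such that, for each $\la\in I$, the equation $F(\om)=\la$ has exactly one solution $\om_\la\in U$. Moreover, $\om_\la(z)$ is smooth in $(\la,z)$, each $\graph\om_\la$ is stable, and $\del_\la\om_\la>0$.
\end{prop}

\begin{proof}
By \eqref{eq:F}, $F$ is a smooth map from $\{\om\in C^{k+2,\alpha}\colon-\varepsilon<\om<\Lambda\}$ to $C^{k,\alpha}$ for every $k\geq0$. By Lemmas~\ref{lem:linear} and~\ref{lem:positive}, its derivative at any stable STCMC surface is an isomorphism. The inverse function theorem with $k=0$ provides $I$, $U$ and the unique solutions $\om_\la$, which form a smooth curve in $C^{2,\alpha}$. Each $\om_\la$ is smooth by Lemma~\ref{lem:boot}.

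Choose a smooth $f>0$ with $F'(\hat\om)f>0$. After shrinking $I$ we have $F'(\om_\la)f>0$ for all $\la\in I$, so all the graphs are stable. The inverse function theorem thus applies at each $\om_\la$ and for each $k$, and by uniqueness in $U$ it locally returns the same curve. Hence $\om_\la(z)$ is smooth in $(\la,z)$. Finally, differentiating $F(\om_\la)=\la$ gives
\[
2\bar\theta\,\cL_{\graph\om_\la}(\del_\la\om_\la)=1,
\]
and so $\del_\la\om_\la>0$ by Lemma~\ref{lem:positive}.
\end{proof}

To reach a limit leaf we have to turn a bound for $h$ into a bound for $\om$.

\begin{lemma}\label{lem:C2}
If $\graph\om$ lies in a compact set $K\subset\bN$ and $|h|\leq C_0$, then $\|\om\|_{C^2}\leq C(\bN,K,C_0)$.
\end{lemma}

\begin{proof}
On $K$ the metrics $g_{ij}(s,z)$ are uniformly equivalent to the metric of $\Si_0$, which we use for norms and gradients in this proof. By \eqref{eq:F},
\begin{equation}\label{eq:Hess}
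|\tD^2\om|\leq C_1(1+|\tD\om|^2),\qquad C_1=C_1(\bN,K,C_0).
\end{equation}
At a maximum point of $\phi=\frac12\log(1+|\tD\om|^2)+(C_1+1)\om$ we have
\[
0=d\phi(\tD\om)=\frac{\tD^2\om(\tD\om,\tD\om)}{1+|\tD\om|^2}+(C_1+1)|\tD\om|^2\geq|\tD\om|^2 .
\]
Hence $\phi\leq(C_1+1)\max\om$ everywhere. Since $\om\geq0$, this bounds $\tD\om$, and then \eqref{eq:Hess} bounds $\tD^2\om$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Apply Proposition~\ref{prop:local} to $\hat\om=0$, for which $F(\hat\om)=0$. As $\del_\la\om_\la>0$, the graphs with $\la\geq0$ lie in $\bN$, and so $\sigma>0$. Given two stable STCMC foliations, the set of parameters at which their leaves agree contains $0$ and is closed in their common interval. It is also open, by the uniqueness in Proposition~\ref{prop:local}. Thus the foliations fit together to a single one, $(\om_\la)_{0\leq\la<\sigma}$.

(ii) Suppose the first two alternatives fail. Then the leaves lie in a compact set and have uniformly bounded $|h|$. In particular $\la=2\bar\theta H$ is bounded, so $\sigma<\infty$. By Lemmas~\ref{lem:C2} and~\ref{lem:boot}, the $\om_\la$ are bounded in every $C^k$. They increase with $\la$, so by Arzel\`a--Ascoli they converge smoothly, as $\la\to\sigma$, to a function $\om_\sigma$ with $F(\om_\sigma)=\sigma$.

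If $\graph\om_\sigma$ were stable, Proposition~\ref{prop:local} would give a local foliation through it. For $\la<\sigma$ close to $\sigma$ we have $\om_\la\in U$, so the two foliations agree there. Together they would form a stable STCMC foliation over $[0,\kappa]$ for some $\kappa>\sigma$, contrary to the definition of $\sigma$.

(iii) Let $\graph\tilde\om$ be a $\la$-STCMC surface in the foliated region. The map $(\kappa,z)\mapsto(\om_\kappa(z),z)$ is a diffeomorphism onto that region, so $\tilde\om(z)=\om_{\ell(z)}(z)$ for a continuous function $\ell\colon\Si_0\to[0,\sigma)$. Put $\la_-=\min\ell$ and $\la_+=\max\ell$. Then
\[
\om_{\la_-}\leq\tilde\om\leq\om_{\la_+},
\]
and each inequality is an equality at some point. Now \eqref{eq:touch} gives $\la_-\geq\la\geq\la_+$. Hence $\ell\equiv\la$ and $\tilde\om=\om_\la$.
\end{proof}

\begin{remark}
Any closed spacelike hypersurface of $\bN$ is transversal to $\bL$, hence locally a graph, and \eqref{eq:touch} is a local statement. So the proof of (iii) places every closed $\la$-STCMC hypersurface of the foliated region inside $\Si_\la$, whether or not it is assumed to be a graph.
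\end{remark}

\section{Exclusion of curvature blow up and proof of Theorem~\ref{thm:compact}}

We quote two interior estimates for linear equations. Let $v$ be a smooth solution of
\[
\del_i(a^{ij}v_j)+b^jv_j=c
\]
in a ball $\Omega\subset\mathbb R^n$, where $(a^{ij})\geq M^{-1}(\delta^{ij})$ and $|a^{ij}|,|b^j|,|c|,|v|\leq M$. Let $\Omega'\Subset\Omega$ be a smaller ball.
\begin{enumerate}
\item[(E1)] (De Giorgi--Nash, \cite[Thm.~8.24]{GT}.) There are $\beta\in(0,1)$ and $C$, depending only on $n$, $M$, $\Omega$ and $\Omega'$, such that $\|v\|_{C^{0,\beta}(\Omega')}\leq C$.
\item[(E2)] (\cite[Thm.~8.32]{GT}.) If also $\|a^{ij}\|_{C^{0,\beta}(\Omega)}\leq M$ for some $\beta\in(0,1)$, then $\|v\|_{C^{1,\beta}(\Omega')}\leq C(n,M,\beta,\Omega,\Omega')$.
\end{enumerate}

The STCMC equation has this form, with coefficients that do not involve $d\om$.

\begin{lemma}\label{lem:div}
In a chart of $\Si_0$, put $w(s,z)=(\det g_{ij}(s,z))^{1/4}$. If $F(\om)=\la$, then $\del_i(a^{ij}\om_j)+b^j\om_j=c$, where
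\[
a^{ij}=(wg^{ij})\circ x,\qquad b^j=\big(g^{ij}(\del_iw+2w\zeta_i)\big)\circ x,\qquad c=\Big(w\theta-\frac{\la w}{2\bar\theta}\Big)\circ x .
\]
\end{lemma}

\begin{proof}
Let $W=w\circ x$. Since $\del_s\log w=\frac12\bar\theta$, we have $\del_i\log W=(\del_i\log w)\circ x+\frac12\bar\theta\om_i$. Therefore
\[
\Delta\om=W^{-2}\del_i(Wa^{ij}\om_j)=W^{-1}\del_i(a^{ij}\om_j)+\big((g^{ij}\del_i\log w)\circ x\big)\om_j+\tfrac12\bar\theta|\nabla\om|^2 .
\]
On the other hand, the trace of \eqref{eq:h} gives
\[
\Delta\om=\theta-\frac{\la}{2\bar\theta}-2g^{ij}\zeta_i\om_j+\tfrac12\bar\theta|\nabla\om|^2 .
\]
When we equate the two expressions the quadratic terms cancel, and multiplication by $W$ yields the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Comparing $\om$ with the constants $\min\om$ and $\max\om$ by means of \eqref{eq:touch}, we find $|\la|\leq\max_K|2\bar\theta\theta|$.

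Choose finitely many triples of coordinate balls $\Omega''\Subset\Omega'\Subset\Omega$, each relatively compact in its chart, such that the balls $\Omega''$ cover $\Si_0$. As $\graph\om\subset K$, the equation in Lemma~\ref{lem:div} has bounded coefficients and is uniformly elliptic on each $\Omega$, with constants independent of $\om$. By (E1), $\om$ is bounded in $C^{0,\beta}(\Omega')$ for some uniform $\beta$, and hence so is $a^{ij}=(wg^{ij})(\om(\cdot),\cdot)$. By (E2), $\om$ is bounded in $C^{1,\beta}(\Omega'')$. Lemma~\ref{lem:boot} now bounds $\om$ in every $C^k(\Si_0)$.

In particular, if the foliation of Theorem~\ref{thm:main} stays in a compact set, then $|h|$ stays bounded by \eqref{eq:F}, and the third alternative in (ii) holds.
\end{proof}

\end{document}
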